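\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Surjectivity of All Mean Value Operators]{A Short Proof of Surjectivity for All Mean Value Operators on Noncompact Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
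On a symmetric space $X=G/K$ of noncompact type, averaging over the translates of any one $K$-orbit maps the smooth functions onto themselves. We prove this by a single application of Laplace's method. It contains the complex, rank one and subchamber cases established by Christensen, Gonzalez and Kakehi, and confirms their conjecture for the remaining cases.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Riemannian symmetric space $X=G/K$ of noncompact type with origin $o$, and write $\cE(X)$ for the Fr\'echet space of smooth functions on it. Each point $y\in X$ determines a mean value operator
\[
M^yf(g\cdot o)=\int_K f(gk\cdot y)\,dk\qquad(f\in\cE(X),\ g\in G).
\]
Christensen, Gonzalez and Kakehi \cite{CGK} proved that $M^y$ maps $\cE(X)$ onto itself when $G$ is complex, when $X$ has rank one, and when $y$ lies far enough inside a Weyl chamber. They conjectured that no restriction is needed. We give a short proof of surjectivity for every $X$ and every $y$ (Theorem \ref{T:main}).

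As in \cite{CGK}, the task is to bound the spherical function $\varphi_\zeta(y)$ from below at some $\zeta$ within logarithmic distance of each real $\xi$. Write $y=\exp H\cdot o$. Weyl invariance lets us put $\xi$ in the same closed chamber as $H$, and we take $\zeta=\xi-itH$ with $t$ a large multiple of $\log(2+\|\xi\|)$. Harish-Chandra's integral over $K\cdot y$ then concentrates at the single point $y$. The Hessian there is diagonal with entries in the first quadrant, so one fixed rotation of the contour reduces the integral to a Gaussian. The error in the phase is controlled by an inequality which need only be checked on the finitely many edges of the chamber. This is why the walls cause no trouble.

That computation replaces the three separate arguments of \cite{CGK}, which rest on the explicit formula for complex groups, on the Harish-Chandra series and $c$-function estimates, and on Koornwinder's formula and Bessel expansions. The passage from the lower bound to surjectivity is also shortened: we use a boundedness criterion, and so never divide Fourier transforms or describe the range of the adjoint. No result of \cite{CGK} is assumed. The theorems we quote are the general ones stated in Sections \ref{S:criteria} and \ref{S:prelim}.

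The strategy of applying Ehrenpreis's condition through horocycle plane waves comes from \cite{CGK}, where the use of this condition is credited to Lim \cite{Lim}. So does the idea of making one term dominate by an imaginary shift. Gonzalez, Wang and Kakehi \cite{GWK} later showed that the condition is also necessary, and Papageorgiou \cite{Pap} treated spherical means on harmonic $NA$ groups. The first and second derivatives of the Iwasawa projection, which we recompute below, are due to Duistermaat, Kolk and Varadarajan \cite{DKV}. For real spectral parameters they obtained stationary phase asymptotics, as well as upper bounds uniform up to the walls; see also Marshall \cite{Mar}. What we add is an asymptotic formula for complex parameters, uniform up to the walls, whose main term never vanishes.

\section{Two Criteria for Surjectivity}\label{S:criteria}

We use the customary symbols $\cE$, $\cD$ and $\cE'$ for smooth functions, test functions and compactly supported distributions. The Fourier transform of $\nu\in\cE'(\rr^l)$ is the entire function $\nu^*(\zeta)=\nu(e^{-i\langle\zeta,\cdot\rangle})$.

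\begin{definition}\label{D:slow}
An entire function $u$ on $\cc^l$ is \emph{slowly decreasing} if there are constants $a,b,c>0$ such that for each $\xi\in\rr^l$ some $\zeta\in\cc^l$ satisfies
\[
\|\zeta-\xi\|\le a\log(2+\|\xi\|),\qquad |u(\zeta)|\ge c\,(2+\|\xi\|)^{-b}.
\]
\end{definition}

\begin{theorem}[Ehrenpreis \cite{Eh}; see {\cite[Theorems 16.3.10 and 16.5.7]{Ho}}]\label{T:ehrenpreis}
If $\nu\in\cE'(\rr^l)$ and $\nu^*$ is slowly decreasing, then $F\mapsto F*\nu$ maps $\cE(\rr^l)$ onto itself.
\end{theorem}

The second criterion is a standard form of the open mapping theorem (see \cite[\S26]{MV}). We recall the reason for it.

\begin{theorem}\label{T:frechet}
Let $\Phi$ be a continuous linear operator on a Fr\'echet space $E$. Suppose that a set $\mathcal B\subset E'$ is pointwise bounded whenever $\{T\circ\Phi:T\in\mathcal B\}$ is equicontinuous. Then $\Phi$ is surjective.
\end{theorem}

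\begin{proof}
Let $U$ be an absolutely convex neighborhood of $0$. The polar $\Phi(U)^\circ=\{T:T\circ\Phi\in U^\circ\}$ is pointwise bounded by hypothesis, hence equicontinuous. By the bipolar theorem $\overline{\Phi(U)}$ is a neighborhood of $0$. Banach's open mapping lemma now shows that $\Phi$ is open, hence onto.
\end{proof}

\section{Notation and the Fourier Transform on $G/K$}\label{S:prelim}

Our conventions are those of \cite{GGA,GASS}. The group $G$ is connected and semisimple with finite center, $G=NAK$ is an Iwasawa decomposition, $\fg=\fn\oplus\fa\oplus\fk$ is its infinitesimal version, and $\theta$ is the Cartan involution. Haar measure on $K$ has mass one. The Killing form $\langle\cdot,\cdot\rangle$ gives the metric on $X$ and identifies $\fa^*$ with $\fa$; we extend it bilinearly to $\fa_\cc$. Both $\fn$ and $\fk$ are orthogonal to $\fa$. We write $\fg_\alpha$ for the root spaces, $W$ for the Weyl group, and $\rho$ for half the sum of the positive roots with multiplicity. A vector $\xi\in\fa$ is \emph{dominant} if $\alpha(\xi)\ge0$ for all positive roots $\alpha$.

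Every $x\in X$ is uniquely of the form $x=n(x)\exp A(x)\cdot o$ with $n(x)\in N$ and $A(x)\in\fa$. These coordinates are real analytic, and
\begin{equation}\label{E:shift}
A(na\cdot x)=\log a+A(x)\qquad(n\in N,\ a\in A).
\end{equation}
The spherical functions are given by Harish-Chandra's integral
\begin{equation}\label{E:spherical}
\varphi_\zeta(y)=\int_K e^{\langle i\zeta+\rho,\,A(k\cdot y)\rangle}\,dk\qquad(\zeta\in\fa_\cc),
\end{equation}
and $\varphi_{w\zeta}=\varphi_\zeta$ for $w\in W$ \cite[Ch.~IV, \S4]{GGA}.

To $F\in\cE(\fa)$ and $k\in K$ we attach the \emph{plane wave}
\[
F^k(x)=e^{\langle\rho,\,A(k^{-1}\cdot x)\rangle}\,F\big(A(k^{-1}\cdot x)\big)\qquad(x\in X).
\]
When $F=e^{i\langle\zeta,\cdot\rangle}$ we denote it by $e_{\zeta,k}$. We need the inversion formula and the support statement in the Paley--Wiener theorem.

\begin{theorem}[Helgason {\cite[Ch.~III, Theorems 1.3 and 5.1, Corollary 5.9]{GASS}}]\label{T:helgason}
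\leavevmode
\begin{enumerate}
\item[(i)] For $f\in\cD(X)$, the function $\widetilde f(\xi,k)=\int_Xf\,e_{-\xi,k}\,dx$ decreases rapidly in $\xi\in\fa$, uniformly in $k$, and
\[
f=\int_\fa\int_K\widetilde f(\xi,k)\,e_{\xi,k}\,p(\xi)\,dk\,d\xi,
\]
where the Plancherel density $p$ has polynomial growth.
\item[(ii)] If $T\in\cE'(X)$ and there are constants $C,m,R>0$ with
\begin{equation}\label{E:PW}
|T(e_{\zeta,k})|\le C(1+\|\zeta\|)^m e^{R\|\im\zeta\|}\qquad(\zeta\in\fa_\cc,\ k\in K),
\end{equation}
then $T$ is supported in the closed ball $\overline B_R(o)$.
\end{enumerate}
\end{theorem}

The integral in (i) converges in $\cE(X)$, since on a compact set each derivative of $e_{\xi,k}$ grows at most polynomially in $\xi$.

\section{From Slow Decrease to Surjectivity}

The following is the case of \cite[Theorem 5.1]{CGK} that we need, with a shorter proof.

\begin{proposition}\label{P:reduction}
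If $\zeta\mapsto\varphi_\zeta(y)$ is slowly decreasing, then $M^y\colon\cE(X)\to\cE(X)$ is surjective.
\end{proposition}

\begin{proof}
Define a compactly supported measure on $\fa$ by
\[
\nu(F)=\int_Ke^{\langle\rho,\,A(k\cdot y)\rangle}F(-A(k\cdot y))\,dk.
\]
Then $\nu^*(\zeta)=\varphi_\zeta(y)$, and $M^y(F^k)=(F*\nu)^k$. Indeed, the latter identity follows from \eqref{E:shift} when $k=e$, and $M^y$ commutes with left translations.

Let $\mathcal B\subset\cE'(X)$ be a set for which $\{T\circ M^y:T\in\mathcal B\}$ is equicontinuous. Given $F\in\cE(\fa)$, Theorem \ref{T:ehrenpreis} provides $F_1\in\cE(\fa)$ with $F_1*\nu=F$. The set $\{F_1^k:k\in K\}$ is bounded in $\cE(X)$, so the numbers
\[
T(F^k)=(T\circ M^y)(F_1^k)\qquad(T\in\mathcal B,\ k\in K)
\]
are bounded. By the Banach--Steinhaus theorem on $\cE(\fa)$, there are $C,m,R$ such that
\[
|T(F^k)|\le C\max_{|\beta|\le m}\ \sup_{\|Y\|\le R}|\partial^\beta F(Y)|\qquad(F\in\cE(\fa),\ T\in\mathcal B,\ k\in K).
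\]
Taking $F=e^{i\langle\zeta,\cdot\rangle}$, we obtain \eqref{E:PW} with the same constants for all $T\in\mathcal B$. Thus all these $T$ are supported in $\overline B_R(o)$. Choose $\chi\in\cD(X)$ equal to $1$ near this ball. For $f\in\cE(X)$,
\[
T(f)=T(\chi f)=\int_\fa\int_K\widetilde{\chi f}(\xi,k)\,T(e_{\xi,k})\,p(\xi)\,dk\,d\xi,
\]
and by \eqref{E:PW} this is bounded as $T$ runs over $\mathcal B$. Theorem \ref{T:frechet} finishes the proof.
\end{proof}

\section{The Iwasawa Projection on a $K$-Orbit}

Fix a dominant $H\ne0$ and put $y=\exp H\cdot o$. In this section we study the functions
\[
f_\xi(x)=\langle\xi,H-A(x)\rangle
\]
on the compact manifold $K\cdot y$. They depend linearly on $\xi$ and vanish at $y$.

\begin{lemma}\label{L:global}
We have $f_H(x)>0$ for every $x\in K\cdot y$ other than $y$.
\end{lemma}

\begin{proof}
The orbits $N\cdot o$ and $A\cdot o$ are orthogonal at $o$. Translating by $NA$, we see that in the coordinates $n\exp Y\cdot o$ the metric of $X$ is the orthogonal sum of the Euclidean metric in $Y$ and a $Y$-dependent metric in $n$. So $\|A(x)\|$ is at most the distance from $o$ to $x$, with equality only if $n(x)=e$. For $x\in K\cdot y$ that distance is $\|H\|$. Hence $\langle H,A(x)\rangle\le\|H\|^2$, and equality forces $A(x)=H$ and $n(x)=e$.
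\end{proof}

Next we choose coordinates near $y$. Take a basis $E_1,\dots,E_d$ of $\sum_{\alpha(H)>0}\fg_\alpha$, with $E_j\in\fg_{\alpha_j}$, which is orthogonal for the inner product $-\langle\cdot,\theta\,\cdot\rangle$ and is scaled so that
\begin{equation}\label{E:scale}
-\langle E_j,\theta E_j\rangle\,(e^{2\alpha_j(H)}-1)=2.
\end{equation}
The vectors $Z_j=E_j+\theta E_j$ form a basis of a complement in $\fk$ to the centralizer of $H$, and this centralizer is the isotropy algebra of $y$. Therefore, with $Z(v)=\sum_jv_jZ_j$, the map $v\mapsto\exp Z(v)\cdot y$ is an analytic chart of $K\cdot y$ near $v=0\in\rr^d$. Put
\[
u_\xi(v)=f_\xi(\exp Z(v)\cdot y),\qquad Q_\xi(v)=\sum_{j=1}^d\alpha_j(\xi)\,v_j^2.
\]
Both extend holomorphically in $v$ to a neighborhood of $0$ in $\cc^d$ that does not depend on $\xi$, and complex linearly in $\xi$ to $\fa_\cc$.

\begin{lemma}\label{L:local}
There are $\delta_0,C_0>0$ such that for all dominant $\xi$,
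\begin{equation}\label{E:local}
|u_\xi(z)-Q_\xi(z)|\le C_0\|z\|\sum_{j=1}^d\alpha_j(\xi)\,|z_j|^2\qquad(z\in\cc^d,\ \|z\|<\delta_0).
\end{equation}
\end{lemma}

\begin{proof}
The right side is linear in $\xi$, the left side is the modulus of a linear function of $\xi$, and the dominant cone is finitely generated. It is therefore enough to find $\delta_0$ and $C_0$ for each fixed dominant $\xi$.

Let $x=na\cdot o$ and $Z\in\fk$, and put $Z'=\Ad(na)^{-1}Z$. By \eqref{E:shift}, $A(\exp sZ\cdot x)=\log a+A(\exp sZ'\cdot o)$. The derivative of this at $s=0$ is the $\fa$-component of $Z'$ in $\fn\oplus\fa\oplus\fk$. Pairing with $\xi$ gives
\begin{equation}\label{E:derivative}
\frac{d}{ds}\Big|_{s=0}f_\xi(\exp sZ\cdot x)=-\langle\xi,Z'\rangle=-\langle\Ad(n(x))\xi,Z\rangle.
\end{equation}
Since $n(y)=e$ and $\fa\perp\fk$, the point $y$ is critical for $f_\xi$ on $K\cdot y$.

To find the Hessian, note that
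\[
Z_j=(1-e^{2\alpha_j(H)})E_j+e^{\alpha_j(H)}\Ad(\exp H)Z_j,
\]
and that the last term lies in the isotropy algebra of $y$ in $\fg$. So for $Z=Z(v)$ the curve $s\mapsto n(\exp sZ\cdot y)$ has initial velocity $V=\sum_jv_j(1-e^{2\alpha_j(H)})E_j$. Differentiating \eqref{E:derivative} along $\exp sZ\cdot y$ and using \eqref{E:scale}, we get
\[
\frac{d^2}{ds^2}\Big|_{s=0}u_\xi(sv)=-\langle[V,\xi],Z\rangle=2Q_\xi(v).
\]
Thus the Taylor series of $u_\xi-Q_\xi$ has no terms of degree less than three.

Let $I=\{j:\alpha_j(\xi)>0\}$, and suppose that $v_j=0$ for all $j\in I$. Then $Z=Z(v)$ commutes with $\xi$, so it is orthogonal to $\fn_\xi=\sum_{\alpha(\xi)>0}\fg_\alpha$. Because $\xi$ is dominant, $\fn_\xi$ is an ideal of $\fn$ containing $[\fn,\xi]$, whence $\Ad(N)\xi\subset\xi+\fn_\xi$. By \eqref{E:derivative}, $f_\xi$ is invariant under $\exp Z$. Therefore $\exp Z\cdot y$ is, like $y$, a critical point of $f_\xi$ on $K\cdot y$ with value $0$.

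We have shown that $u_\xi$ and $du_\xi$ vanish on the subspace $\{v_j=0\text{ for }j\in I\}$. So every monomial in $u_\xi-Q_\xi$ has degree at least two in the variables indexed by $I$, and total degree at least three. The series is then $O(\|z\|\sum_{j\in I}|z_j|^2)$, which proves \eqref{E:local}.
\end{proof}

\section{Surjectivity for an Arbitrary Point}

We can now prove the main result.

\begin{theorem}\label{T:main}
Let $X$ be any symmetric space of noncompact type. For every $y\in X$, the function $\zeta\mapsto\varphi_\zeta(y)$ is slowly decreasing and the operator $M^y\colon\cE(X)\to\cE(X)$ is surjective.
\end{theorem}

Both assertions depend only on the orbit $K\cdot y$ and are trivial for $y=o$. So we may take $y=\exp H\cdot o$ as in the previous section. The theorem will follow from an asymptotic formula.

\begin{proposition}\label{P:asymptotic}
There are $\kappa,c>0$ such that, uniformly for $t\ge1$ and dominant $\xi$,
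\begin{equation}\label{E:asymptotic}
e^{-\langle\lambda,H\rangle}\,\varphi_{\xi-itH}(y)=\kappa\prod_{j=1}^d\alpha_j(\lambda)^{-1/2}\,\big(1+O(t^{-1/2})\big)+O(e^{-ct}),
\end{equation}
where $\lambda=tH+i\xi$ and the square roots are principal.
\end{proposition}

\begin{proof}
All constants below are independent of $t$ and $\xi$. In our chart, the invariant probability measure on $K\cdot y$ multiplied by $e^{\langle\rho,A(x)\rangle}$ has the form $J(v)\,dv$, with $J$ analytic and $J(0)>0$. Fix $\delta<\delta_0/2$ so small that $8C_0\delta\le1/5$, and that on a neighborhood of $\{\|v\|\le\delta\}$ the chart is valid and $J$ extends holomorphically, the latter neighborhood being that of the complex ball. By Lemma \ref{L:global}, $f_H$ has a positive lower bound outside the image of $\{\|v\|<\delta\}$. Hence by \eqref{E:spherical} the left side of \eqref{E:asymptotic} equals
\begin{equation}\label{E:localized}
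\int_{\|v\|\le\delta}e^{-u_\lambda(v)}J(v)\,dv+O(e^{-ct}).
\end{equation}

We first rotate the contour by $\gamma=e^{-i\pi/8}$. Let $v$ be real with $\|v\|\le\delta$, and set $r(w)=u_\xi(wv)-w^2Q_\xi(v)$. Lemma \ref{L:local} gives $|r(w)|\le Q_\xi(v)/5$ for $|w|\le2$, so Cauchy's estimate gives $|r'(w)|\le Q_\xi(v)/5$ for $|w|\le1$. Since $r(1)$ is real, $|\im r(e^{-is})|\le sQ_\xi(v)/5$ for $s\ge0$. The same bounds hold with $H$ in place of $\xi$. As $\re u_\lambda=t\re u_H-\im u_\xi$, it follows that
\[
\re u_\lambda(e^{-is}v)\ge\Big(\cos2s-\frac15\Big)\,tQ_H(v)+\Big(\sin2s-\frac s5\Big)\,Q_\xi(v).
\]
In particular, if we put $q(v)=tQ_H(v)+Q_\xi(v)$, then
\begin{equation}\label{E:positivity}
\re u_\lambda(e^{-is}v)\ge\tfrac12\,tQ_H(v)\quad(0\le s\le\pi/8),\qquad\re u_\lambda(\gamma v)\ge\tfrac12\,q(v).
\end{equation}
Write the integral in \eqref{E:localized} in polar coordinates. For each real unit vector $\omega$, apply Cauchy's theorem to $e^{-u_\lambda(w\omega)}J(w\omega)\,w^{d-1}$ on the sector $|w|\le\delta$, $-\pi/8\le\arg w\le0$. The form $Q_H$ is positive definite, so by \eqref{E:positivity} the arc contributes $O(e^{-ct})$, after decreasing $c$ if necessary. Thus \eqref{E:localized} becomes
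\begin{equation}\label{E:rotated}
\gamma^d\int_{\|v\|\le\delta}e^{-u_\lambda(\gamma v)}J(\gamma v)\,dv+O(e^{-ct}).
\end{equation}

We now compare this with the Gaussian integral
\[
\gamma^d\int_{\rr^d}e^{-\gamma^2Q_\lambda(v)}J(0)\,dv=\kappa\prod_{j=1}^d\alpha_j(\lambda)^{-1/2},\qquad\kappa=\pi^{d/2}J(0).
\]
For $\|v\|\le\delta$, the exponents $u_\lambda(\gamma v)$ and $\gamma^2Q_\lambda(v)$ both have real part at least $q/2$, and by Lemma \ref{L:local} they differ by at most $C_0\|v\|q$. So the two integrands differ by
\[
O\big(\|v\|(1+q)\,e^{-q/2}\big).
\]
The same bound holds for the Gaussian integrand alone when $\|v\|>\delta$. Since $\|v\|^2=O(q/t)$, this bound is $O(t^{-1/2}e^{-q/3})$. Finally,
\[
\int_{\rr^d}e^{-q(v)/3}\,dv=(3\pi)^{d/2}\prod_{j=1}^d\big(t\alpha_j(H)+\alpha_j(\xi)\big)^{-1/2}\le(3\pi)^{d/2}\prod_{j=1}^d|\alpha_j(\lambda)|^{-1/2}.
\]
Inserting these estimates in \eqref{E:rotated} proves \eqref{E:asymptotic}.
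\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Since $\varphi_\zeta$ is $W$-invariant in $\zeta$, it suffices to check Definition \ref{D:slow} for dominant $\xi$. Take $t=L\log(2+\|\xi\|)$ with $L\ge\max(2,d/c)$. For a constant $C$ independent of $L$ and $\xi$,
\[
\Delta:=\prod_{j=1}^d|\alpha_j(\lambda)|^{-1/2}\ge\big(CL(2+\|\xi\|)\big)^{-d/2}.
\]
Consequently
\[
t^{-1/2}\le(L\log2)^{-1/2},\qquad e^{-ct}/\Delta\le(CL)^{d/2}\,2^{d/2-cL}.
\]
Both bounds tend to $0$ as $L\to\infty$. We can therefore fix $L$ so that, for every dominant $\xi$, the errors in \eqref{E:asymptotic} total at most $\kappa\Delta/2$. The point $\zeta=\xi-itH$ then satisfies $\|\zeta-\xi\|=L\|H\|\log(2+\|\xi\|)$ and
\[
|\varphi_\zeta(y)|\ge\tfrac12\,\kappa\,\Delta\,e^{t\|H\|^2}\ge\tfrac12\,\kappa\,(CL)^{-d/2}\,(2+\|\xi\|)^{-d/2}.
\]
So $\zeta\mapsto\varphi_\zeta(y)$ is slowly decreasing, and $M^y$ is surjective by Proposition \ref{P:reduction}.
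\end{proof}

\end{document}
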